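\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newcommand{\R}{\mathcal R}
\newcommand{\T}{\mathcal T}

\title{The maximum spectral radius of graphs with prescribed\\ order and size and several universal vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stevanovi\'c recently solved the Brualdi--Solheid problem: a connected graph of given order and size with maximum spectral radius is one of two explicit graphs. This is the case $r=1$ of the same problem for graphs with at least $r$ universal vertices. We show that, for every $r$ and every order and size, each extremal graph is one of three explicit graphs. All three are needed for every $r\ge2$. The result follows from an exact solution of the problem of maximizing the walk generating function over graphs of given order and size. The proof uses no computer calculation, and it contains a proof by hand of the case $r=1$.
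\end{abstract}

\section{Introduction}

Let $\rho(G)$ denote the adjacency spectral radius of a simple graph $G$. Brualdi and Solheid~\cite{BS} posed the problem of maximizing $\rho$ over connected graphs of order $n$ and size $m$. They showed that the extremal graphs are threshold graphs, and so have a \emph{universal} vertex, adjacent to all others. After partial results of Bell~\cite{Bell}, Olesky, Roy and van den Driessche~\cite{ORD} and Damnjanovi\'c~\cite{Dam}, the problem was settled by Stevanovi\'c~\cite{St}, whose proof relies on computer algebra certificates. His theorem therefore describes the best way to add $e$ edges to the star $K_1\vee NK_1$. We replace the star by $K_r\vee NK_1$, and more generally by $J\vee NK_1$ for an arbitrary graph $J$.

For $a\ge0$ and $0\le t<s$, let $\T(s,a,t)$ consist of a clique of $s$ \emph{rows}, of $a$ independent \emph{columns} adjacent to all rows, and of a vertex $o$ adjacent to $t$ rows. If $t=0$, the vertex $o$ is isolated and may be omitted. For
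\[
e=\binom k2+t\ge1,\qquad 0\le t<k,
\]
put $\R_e=\T(k,0,t)$. By Rowlinson's theorem~\cite{Row}, every graph with at most $e$ edges has spectral radius at most $\rho(\R_e)$.

Let $f_N(s)=\binom s2+s(N-s)$, the size of $K_s\vee(N-s)K_1$. For $1\le e\le\binom N2$ we define three graphs of order $N$ and size $e$, adding isolated vertices where necessary.
\begin{itemize}
\item $R_{N,e}$ is the quasi-complete graph $\R_e$.
\item $S_{N,e}$ is the quasi-star $K_s\vee F$. Here $s\le N-1$ is largest with $f_N(s)\le e$, and the $\tau=e-f_N(s)$ edges of $F$ form a star. If $\tau=3$, they form a triangle instead.
\item $T_{N,e}$ is $\T(s,a,t)$, where $s$ is least with $e\le f_N(s)$, and $e=\binom s2+sa+t$.
\end{itemize}
For $e=0$, all three are edgeless. Throughout, graphs are identified up to isomorphism.

\begin{Th}[All extremal graphs]\label{thm:main}
Let $r,N\ge1$ and $0\le e\le\binom N2$, and put $n=r+N$ and $m=f_n(r)+e$. Among the graphs of order $n$ and size $m$ with at least $r$ universal vertices, every graph of maximum spectral radius is one of
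\[
K_r\vee R_{N,e},\qquad K_r\vee S_{N,e},\qquad K_r\vee T_{N,e}.
\]
More generally, let $J$ be any graph with at least one vertex. Every graph $H$ of order $N$ and size $e$ that maximizes $\rho(J\vee H)$ is $R_{N,e}$, $S_{N,e}$ or $T_{N,e}$.
\end{Th}

For $r=1$ the list shrinks to the two graphs of~\cite{St} (Corollary~\ref{cor:one}). For every $r\ge2$, each of the three graphs is the unique extremal graph for infinitely many $(n,m)$ (Proposition~\ref{prop:sharp}). For given parameters, the winner is found by comparing three explicit algebraic numbers, the roots of~\eqref{eq:joineq}. We do not give a closed formula for the transitions when $r\ge2$.

Theorem~\ref{thm:main} comes from a statement about the \emph{walk function}
\[
W_H(\lambda)=\sum_{j\ge1}\lambda^{-j}\,\mathbf1^\top A(H)^j\mathbf1,\qquad\lambda>\rho(H).
\]

\begin{Th}[The maximum walk function]\label{thm:walk}
Let $1\le e\le\binom N2$ and $\lambda>\rho(\R_e)$. Every graph of order $N$ and size $e$ that maximizes $W_H(\lambda)$ is $R_{N,e}$, $S_{N,e}$ or $T_{N,e}$.
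\end{Th}

\paragraph{Method and relation to earlier work.}
The idea of maximizing $W_H(\lambda)$ at a fixed $\lambda$, by recursion on a universal vertex, is taken from~\cite{St}. That paper finds the maximum when $N\ge e+1$, and when $N\le k+1$. Between these values it gives an upper bound involving a fractional complete-split function, which in general is not the walk function of a graph. Theorem~\ref{thm:walk} gives the exact maximum for every $N$. The intermediate range is the one in which $r\ge2$ differs from $r=1$.

Since $W_H(\lambda)=2e/\lambda+\sum_vd_v^2/\lambda^2+\cdots$, Theorem~\ref{thm:walk} is also a spectral counterpart of the theorem of Ahlswede and Katona~\cite{AK} on the sum of squared degrees. The ties in that problem, including the exceptional triangle, were classified in~\cite{AFNW}. Maximizing $W_H$ is the same as maximizing the total Katz--Bonacich centrality, and a reduction to threshold graphs is known for network design problems of this kind~\cite{BBD}.

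Our main tool, Lemma~\ref{lem:exchange}, is a resolvent form of Rowlinson's double-eigenvector argument~\cite{Row}. Identity~\eqref{eq:theta} is modelled on the row-sum proof of Stanley's bound~\cite{Stan}. The graphs $\T(s,a,t)$ occur in the problem with prescribed size and matching number~\cite{MSC}. A midpoint argument related to the one in Lemma~\ref{lem:star} is used for the signless Laplacian in~\cite{WGGY}.

The proof of Theorem~\ref{thm:walk} is an induction on $N$. It uses Rowlinson's theorem but no result of~\cite{St}. Its steps are as follows.

\begin{center}\small
\begin{tabular}{lll}
\hline
Step & Role & Location\\
\hline
Edge exchanges & A maximizer has an isolated or a universal vertex & Section~\ref{sec:walk}\\
Dense cores & Bounds for the walk function of $\R_e$ & Section~\ref{sec:dense}\\
Universal vertex & Exclude $K_1\vee T$ and $K_1\vee R$ outside the list & Section~\ref{sec:univ}\\
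Isolated vertex & Exclude $T\cup K_1$ and $S\cup K_1$ outside the list & Section~\ref{sec:isol}\\
\hline
\end{tabular}
\end{center}

\section{Walk functions and edge exchanges}\label{sec:walk}

Fix $\lambda$, write $W_H=W_H(\lambda)$, and put $\beta=\lambda+1$ and $\Lambda=\lambda\beta$. A graph with $e$ edges is \emph{optimal} if $\lambda>\rho(\R_e)$ and it maximizes $W$ among the graphs of its order and size. Edgeless graphs are also called optimal. Isolated vertices do not affect $W$.

The \emph{walk vector} of $H$ is $x=x^H=\lambda(\lambda I-A(H))^{-1}\mathbf1$. It satisfies
\begin{equation}\label{eq:vec}
x_v=1+\frac1\lambda\sum_{u\sim v}x_u,\qquad W_H=\sum_v(x_v-1)=\frac1\lambda\sum_vd_vx_v.
\end{equation}
Its entries are at least $1$ and do not decrease when edges are added. If $N(u)\setminus\{v\}\subseteq N(v)$ and $A=A(H)$, subtracting two of these equations gives
\begin{equation}\label{eq:dom}
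(\lambda+A_{uv})(x_v-x_u)=\sum_{z\in N(v)\setminus N[u]}x_z\ge0.
\end{equation}

In $\T(s,a,t)$ we always put $c=s-t$. The entries of the walk vector are denoted by $X_1$ on the $t$ rows adjacent to $o$, by $X_2$ on the other $c$ rows, by $Y$ on the columns and by $y$ at $o$. With $s\bar X=tX_1+cX_2$, we have
\begin{equation}\label{eq:T}
Y=1+\frac{s\bar X}\lambda,\quad y=1+\frac{tX_1}\lambda,\quad Y-y=\frac{cX_2}\lambda,\quad
\beta X_2=(\lambda+a)Y,\quad\beta(X_1-X_2)=y.
\end{equation}
These relations define $X_1$ if $t=0$, and $Y$ if $a=0$. By~\eqref{eq:dom}, $y\le X_2$, and $Y\le X_2$ when $a\ge1$.

\begin{Lemma}[Universal vertices]\label{lem:join}
Let $H=K_s\vee F$, where $s\ge1$ and $F$ has order $a$, and let $\lambda>\rho(H)$. Put $\Sigma=a+W_F$, $v=\lambda+\Sigma$ and $\xi=v/\beta$. Then $x^H$ equals $Yx^F$ on $F$ and $Y\xi$ on $K_s$, where $1/Y=1-s\xi/\lambda>0$. Moreover,
\begin{equation}\label{eq:transfer}
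W_H=W_F-s+\frac{sv^2}{\Lambda-sv}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $X$ be the entry on $K_s$, and put $Y=1+sX/\lambda$. By~\eqref{eq:vec}, $x^H=Yx^F$ on $F$, and $\beta X=\lambda+sX+Y\Sigma=Yv$. This gives the first assertions. It also gives $\lambda+s+a+W_H=Yv=\Lambda v/(\Lambda-sv)$, which is~\eqref{eq:transfer}.
\end{proof}

In particular, the walk function of the star $K_{1,t}$ is
\[
w(t)=\frac{t(2\lambda+t+1)}{\lambda^2-t}=\frac{\Lambda^2}{\lambda^2-t}-\beta^2-t.
\]
It is strictly convex in $t$ for $t<\lambda^2$. For the triangle,
\begin{equation}\label{eq:triangle}
W_{K_3}=\frac6{\lambda-2}=w(3)+\frac{6}{(\lambda-2)(\lambda^2-3)}.
\end{equation}

\begin{Lemma}[Exchange identity]\label{lem:exchange}
Let $H$ and $H'$ have the same vertex set and spectral radii less than $\lambda$, and let $x,x'$ be their walk vectors. Give a pair $uv$ the \emph{weight} $x_ux'_v+x_vx'_u$. Then $\lambda(W_{H'}-W_H)$ is the total weight of the added edges minus the total weight of the deleted edges.
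\end{Lemma}

\begin{proof}
Subtract $x^\top(\lambda I-A(H'))x'=\lambda\mathbf1^\top x$ from $x^\top(\lambda I-A(H))x'=\lambda\mathbf1^\top x'$.
\end{proof}

We call this difference the \emph{gain}. Its sign does not change if $x$ or $x'$ is multiplied by a positive constant. Primed entries always refer to the new graph.

\begin{Lemma}[Heredity]\label{lem:hered}
An optimal graph has an isolated or a universal vertex. Deleting any such vertex leaves an optimal graph.
\end{Lemma}

\begin{proof}
Let $x_u$ be a largest entry. If $H$ has no isolated vertex and $u$ is not universal, choose $z\notin N[u]$ and a neighbour $v$ of $z$. Put $H'=H-vz+uz$ and $B=A(H')-A(H)$. Then $x'=x+(\lambda I-A(H'))^{-1}Bx$, so the gain is
\[
x^\top Bx'=2x_z(x_u-x_v)+(Bx)^\top(\lambda I-A(H'))^{-1}(Bx)>0.
\]
This is a contradiction. The second assertion is clear for an isolated vertex. For a universal vertex it holds because~\eqref{eq:transfer} is strictly increasing in $W_F$.
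\end{proof}

\section{Dense cores}\label{sec:dense}

For a graph $H$ with $e$ edges and a real number $K$, put
\[
\Theta_K(H)=(\beta-K)W_H-2e.
\]
Multiplying the first equation in~\eqref{eq:vec} by $d_v$ and summing over $v$ gives
\begin{equation}\label{eq:theta}
\lambda\Theta_K(H)=\sum_vx_v\Bigl(\sum_{u\in N[v]}d_u-Kd_v\Bigr).
\end{equation}
For $H=K_s\vee F$ of order $M$, in the notation of Lemma~\ref{lem:join}, this becomes
\begin{equation}\label{eq:thetajoin}
\lambda\Theta_K(H)/Y=s\xi\bigl(2e-K(M-1)\bigr)+s(M-K)\Sigma+\lambda\Theta_{K-s}(F).
\end{equation}
In the next three lemmas, $e=\binom k2+t\ge1$ with $0\le t<k$, $q=\sqrt{2e}$, and $\lambda>\rho(\R_e)$.

\begin{Lemma}[Bounds for the dense core]\label{lem:dense}
We have $\beta>q+\frac14$, and the following hold for every graph $H$ with $e$ edges.
\begin{enumerate}
\item[(a)] If $W_H\ge W_{\R_e}$, then $\Theta_{q+1/4}(H)\ge0$.
\item[(b)] If $\Theta_{k+t/k}(H)>0$, then $W_H>W_{\R_e}$.
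\end{enumerate}
\end{Lemma}

\begin{proof}
Apply~\eqref{eq:theta} and~\eqref{eq:T} to $\R_e=\T(k,0,t)$. This gives
\begin{align*}
\lambda\Theta_{k+\theta}(\R_e)&=tX_1(2t-k-\theta k)+cX_2\bigl(t-\theta(k-1)\bigr)+ty(1-\theta)\\
&=t\bigl[tX_1+(1-c/\beta)y\bigr]-\theta\bigl[tkX_1+c(k-1)X_2+ty\bigr].
\end{align*}
For $\theta=t/k$, this is at most $(tc/k)(y-(k-1)X_2)\le0$, which proves (b).

For $\theta=t^2/k^2$ it is nonnegative, because $1-c/\beta\ge t/k$ and $tkX_1+c(k-1)X_2\le k^2X_1$. Hence $\beta>k+t^2/k^2$. Finally, $k+t^2/k^2\ge q+\frac14$, since
\[
\Bigl(k+\frac{t^2}{k^2}-\frac14\Bigr)^2-2e=2k\Bigl(\frac tk-\frac12\Bigr)^2+\Bigl(\frac{t^2}{k^2}-\frac14\Bigr)^2.
\]
This proves the bound on $\beta$ and (a).
\end{proof}

We shall also use that $K=k+t/k$ satisfies $K(K-1)\le k(k-1)+2t=2e$.

\begin{Lemma}[The star and the dense core]\label{lem:starR}
Let $e\ge4$.
\begin{enumerate}
\item[(a)] If $k=3$ and $\lambda>7$, or if $k\ge4$ and $\lambda>k+5$, then $w(e)>W_{\R_e}$.
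\item[(b)] If $w(e)>W_{\R_e}$, then $\lambda>q+1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We have
\[
W_{\R_4}=\frac{8\lambda^2+10\lambda-4}{\lambda^3-\lambda^2-3\lambda+1},\qquad
W_{\R_5}=\frac{10\lambda+16}{\lambda^2-\lambda-4},\qquad W_{\R_6}=\frac{12}{\lambda-3}.
\]
For $e=4,5,6$, the difference $w(e)-W_{\R_e}$ therefore has the sign of $\lambda^3-4\lambda^2-6\lambda+2$, $\lambda^2-5\lambda-10$ and $\lambda-9$, respectively. This proves both parts for $e\le6$.

In general, $\Theta_K(K_{1,e})$ has the sign of
\begin{equation}\label{eq:starsign}
(\beta-K)(e+3-2K)+2e-2(K-1)^2.
\end{equation}
For (a), let $k\ge4$, $\theta=t/k$ and $K=k+\theta$. Since $2e\ge K(K-1)$, the expression~\eqref{eq:starsign} is at least $(K-2)[(\beta-K)(K-3)/2-(K-1)]$. This is positive, because
\[
\beta-K>6-\theta\ge2+\frac4{1+\theta}\ge2+\frac4{K-3}.
\]
Now apply Lemma~\ref{lem:dense}(b).

For (b), let $e\ge7$ and $K=q+\frac14$. By Lemma~\ref{lem:dense}(a), the expression~\eqref{eq:starsign} is nonnegative. Thus
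\[
\lambda-q+\frac34\ge\frac{2q^2-6q+9/4}{q^2-4q+5}>\frac74,
\]
where the last step is equivalent to $q^2+4q>26$.
\end{proof}

\begin{Lemma}[A numerical estimate]\label{lem:slack}
Let $K=q+\frac14$. For real $M>K$, put
\[
K^*=\frac{K(M-1)-2e}{M-K}=K-\frac{q/2+3/16}{M-K}.
\]
Suppose that $M=s+\nu\ge\frac94$, $e=\binom s2+s\nu+\tau$ and $(\nu-\frac94)^2\ge\frac72s+2\tau$. Then $M\ge K+2$, $K^*>1$ and $K^*(K^*-1)>e-\frac65$.
\end{Lemma}

\begin{proof}
We have $(M-\frac94)^2-2e=(\nu-\frac94)^2-\frac72s-2\tau\ge0$, so $M\ge K+2$. Hence $K^*\ge\frac34q+\frac5{32}>1$, and
\[
K^*(K^*-1)-e\ge\frac1{16}\Bigl(q-\frac{33}8\Bigr)^2-\frac{153}{128}>-\frac65.\qedhere
\]
\end{proof}

The lemma will be used together with the increasing function $\chi(u)=\lambda(u-1)/(\lambda+u)$, for which
\begin{equation}\label{eq:chi}
u\ge K^*\,\frac{\lambda+u}\beta\quad\Longleftrightarrow\quad\chi(u)\ge K^*-1.
\end{equation}

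\section{Adding a universal vertex}\label{sec:univ}

In this section $F=\T(s,a,t)\cup bK_1$, with $s\ge2$ and $b\ge1$. The vertex $o$ is present even if $t=0$, and it is not counted in $b$. The symbols $X_1,X_2,Y,y$ refer to $F$. We first show that optimality of $K_1\vee F$ forces $b$ to be large. We then show that $F$ itself cannot be optimal for such $b$.

\begin{Lemma}[Moving pendant edges]\label{lem:pendant}
Suppose that $K_1\vee F$ is optimal.
\begin{enumerate}
\item[(a)] We have $b>s$ and
\begin{equation}\label{eq:pendant}
2b-c>\frac\beta\lambda(sX_2+tX_1)X',
\end{equation}
where $X'\ge X_2$ is the entry of the walk vector of $K_s\vee(a+1)K_1$ at a row.
\item[(b)] Let $a=0$. If $s=3$, then $\lambda>7$. If $s\ge4$, then $\lambda>s+5$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $F'$ arise from $F$ by deleting $j$ of the $b$ isolated vertices and adding $j$ edges. We compare $K_1\vee F$ with $(K_1\vee F')\cup jK_1$.

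By Lemma~\ref{lem:join}, we may scale the two walk vectors so that they equal $x^F$ on $F$ and $x^{F'}$ on $F'$. Let $\xi,\xi'$ be their entries at the new universal vertex. The $j$ detached vertices then have entry $1-\xi'/\lambda$ in the second vector.

Suppose that some row is adjacent to all other vertices of $F'$ except $\ell$ isolated vertices, and let $X'$ be its entry. By~\eqref{eq:dom}, $\xi=X_2+(b+y)/\beta$ and $\xi'=X'+\ell/\beta$. So each deleted edge has weight
\begin{equation}\label{eq:deleted}
\xi\Bigl(1-\frac{\xi'}\lambda\Bigr)+\xi'=X_2+X'+\frac{b+y+\ell}\beta-\frac{\xi\xi'}\lambda.
\end{equation}

(a) Take $j=\min\{b,c\}$ and join $o$ to $j$ further rows. Then $\ell=b-j$, and each added edge has weight
\[
X_2\bigl(1+(t+j)X'/\lambda\bigr)+(1+tX_1/\lambda)X'.
\]
The gain is not positive, and $\xi\xi'\ge y$. Hence
\[
2b-j>\frac\beta\lambda\bigl((t+j)X_2+tX_1\bigr)X'.
\]
This is impossible for $j=b$. Thus $j=c$, which gives~\eqref{eq:pendant}. In particular, $2b>c+s+t=2s$.

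(b) Write $b=c+(s+1)i+\ell$, with $i\ge0$ and $0\le\ell\le s$. Take $j=c+si$, and turn $o$ and $i$ of the isolated vertices into columns. Then $F'=(K_s\vee(i+1)K_1)\cup\ell K_1$. By Lemma~\ref{lem:join},
\[
U:=\frac{\beta X'}\lambda=\Bigl(\frac\lambda{\beta+i}-\frac s\beta\Bigr)^{-1}>1.
\]
Each added edge has weight at least $X_2(1+sX'/\lambda)+X'$. Compare this with~\eqref{eq:deleted}, using $\xi\ge X_2+b/\beta$, $\xi'\ge X'$ and $y\le X_2$. We obtain
\begin{equation}\label{eq:many}
\bigl((s+1)U-1\bigr)X_2+bU/\beta\le b+s.
\end{equation}

Put $(\lambda_0,z)=(7,\frac75)$ if $s=3$, and $(\lambda_0,z)=(s+5,\frac32)$ if $s\ge4$. Suppose that $\lambda\le\lambda_0$. Then $X_2\ge\lambda/(\beta-s)\ge z$. Both $U$ and $1/\beta$ decrease with $\lambda$, so~\eqref{eq:many} holds with $z$ in place of $X_2$ and with $\lambda=\lambda_0$.

Its first term exceeds $s$, so $U<\beta$. We may therefore replace $b$ by its upper bound $(s+1)i+2s$. Dividing by $s+1$ and using $2s/(s+1)\ge\frac32$, we get $U(z+(i+\frac32)/\beta)<i+3$. Equivalently,
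\[
(\beta+i)\bigl(\beta z+i+\tfrac32\bigr)-(i+3)\bigl(\beta(\lambda-s)-si\bigr)<0.
\]
For $s=3$, the left side is $4i^2-2.3i+5.6>0$. For $s\ge4$, it is
\[
\tfrac32\beta(\beta-9)+(s+1)i^2+\tfrac12(s-27)i\ge15+5i^2-11.5i>0.
\]
Both cases are contradictions.
\end{proof}

\begin{Lemma}\label{lem:coneT}
If $F=T_{d,e}$, then $K_1\vee F$ is not optimal.
\end{Lemma}

\begin{proof}
Suppose that it is. Then $F$ is optimal by Lemma~\ref{lem:hered}. Put $\mu=f_d(s)-e=bs+c$. By the minimality of $s$, we have $\mu<d-s=a+b+1$. Hence $j=\mu-b-1$ satisfies $1\le j<a$.

Choose a row $z$ not adjacent to $o$. Exactly $j$ edges are missing at the other rows. Add them, and delete $j$ edges between $z$ and the columns. The result is
\[
K_{s-1}\vee(K_{1,a-j}\cup\mu K_1).
\]
Let $X'$ be its entry at the universal vertices, and let $Y'$ be its entry at the last $\mu$ vertices.

Each added edge has weight at least $X_2Y'+X'$, and each deleted edge has weight $X_2Y'+Yx'_z$. By~\eqref{eq:dom}, $X'-x'_z=\mu Y'/\beta$. By Lemma~\ref{lem:join}, $x'_z/Y'$ is the entry at the centre of $K_{1,a-j}$, so it is at most $X_2$. The gain is therefore at least
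\[
j\bigl(X'-x'_z-(Y-1)x'_z\bigr)\ge jY'\Bigl(\frac\mu\beta-\frac{s\bar XX_2}\lambda\Bigr).
\]
This is positive by~\eqref{eq:pendant}, because $\mu>2b-c$ and $s\bar X\le sX_2+tX_1$. This contradicts the optimality of $F$.
\end{proof}

\begin{Lemma}\label{lem:coneR}
If $F=\R_e\cup bK_1$, with $\R_e=\T(k,0,t)$ and $e\ge4$, then $K_1\vee F$ is not optimal.
\end{Lemma}

\begin{proof}
Suppose that it is. Then $F$ is optimal. By Lemma~\ref{lem:pendant}, its order is $d=k+1+b\ge2k+2$, and the hypothesis of Lemma~\ref{lem:starR}(a) holds. If $d\ge e+1$, the star $K_{1,e}$ is better than $F$. So $d\le e$, which forces $k\ge5$. Also $\lambda>k+5$. Put
\[
\theta=t/k,\quad K=k+\theta,\quad D=d-K,\quad Z=\frac\lambda{\beta-K},\quad z=\frac K2(Z^2-1).
\]

\emph{A lower bound for $D$.}
In~\eqref{eq:pendant} we have $X_1\ge X_2\ge\lambda/(\beta-k)$ and $X'=\lambda/(\lambda-k)$. Hence
\[
2(b-k)>(k+t)\frac{k(2\lambda+1-k)}{(\lambda-k)(\beta-k)},
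\qquad\text{while}\qquad
2z=\frac{K(K-1)(2\lambda+1-K)}{(\beta-K)^2}.
\]
We use the three inequalities
\begin{gather*}
(\beta-K)^2\ge(\lambda-k)(\beta-k)(1-\theta/6),\qquad K(K-1)\le k^2(1+\theta/5),\\
(1+\theta)(1-\theta/6)\ge1+2\theta/3\ge(1+\theta/3)(1+\theta/5).
\end{gather*}
They give $b-k>(1+\theta/3)z$. Since $D-K=b-k+1-2\theta$, we obtain
\begin{equation}\label{eq:D}
D-K>(1-\theta)(z+1)+\theta\bigl(\tfrac43z-1\bigr)\ge\min\bigl\{z+1,\tfrac43z-1\bigr\}.
\end{equation}

\emph{Comparison with a quasi-star.}
Let $p$ be largest with $f_d(p)\le e$, so that $1\le p\le k-1$. Let $Q=K_p\vee F_0$ have order $d$ and size $e$, where the $\tau$ edges of $F_0$ form a star. Put
\[
L=K-p-1\ge0,\qquad E=d-p-KZ=L+(D-K+1-z)+\frac K2(Z-1)^2.
\]
Since $w(\tau)\ge2\tau/\lambda+\tau^2/\lambda^2$, we have
\[
\Theta_{K-p}(F_0)=(\lambda-L)w(\tau)-2\tau\ge(\lambda-L)\frac{\tau^2}{\lambda^2}-\frac{2L\tau}\lambda
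\ge-\frac{L^2}{\lambda-L}\ge-\frac{ZL^2}\beta.
\]
Now apply~\eqref{eq:thetajoin} to $Q$. There $2e-K(d-1)\ge-KD$, and
\[
\Sigma-K\xi=\frac\lambda\beta\Bigl(\frac\Sigma Z-K\Bigr)\ge\frac{\lambda E}{\beta Z}.
\]
It follows that $\Theta_K(Q)>0$ provided that
\begin{equation}\label{eq:goal}
pDE>Z^2L^2.
\end{equation}
By Lemma~\ref{lem:dense}(b), inequality~\eqref{eq:goal} contradicts the optimality of $F$. We prove it in four cases. By~\eqref{eq:D}, we always have $D>K+z-1$ and $E>L+\frac K2(Z-1)^2$.

If $p\ge2$, then $pD>2K+2z-2>KZ^2$ and $E>L$, which gives~\eqref{eq:goal}. In the remaining cases $p=1$ and $L=K-2$.

Let $K\ge14$. From $K(K-1)\le2e\le4d-8$ we get $D>(K-2)(K-3)/4\ge\frac{11}{48}L^2$. By the Cauchy--Schwarz inequality, $Z^2\le(1/L+2/K)E\le\frac{19}{84}E$. Since $\frac{11}{48}>\frac{19}{84}$, inequality~\eqref{eq:goal} follows.

Let $K<14$ and $D\ge K+z+1$. Then
\[
DE\ge\frac{K^2}4(1+Z^2)\bigl(2+(Z-1)^2\bigr)\ge\frac34K^2Z^2>Z^2L^2.
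\]
Here we used $L/K<\frac67$ and
\[
(1+Z^2)(2+(Z-1)^2)-3Z^2=Z^2(Z-1)^2-2Z+3\ge(Z-2)^2.
\]

Finally, let $K<14$ and $D<K+z+1$. By~\eqref{eq:D}, $D>L+1+\frac43z$ and $E>L+\frac13z$. Since $L+\frac49z^2\ge\frac43z\sqrt L\ge\frac1{21}zL$, we have
\[
DE>L^2+\tfrac53zL+L+\tfrac49z^2\ge L^2+\tfrac{12}7zL\ge L^2(1+2z/K)=Z^2L^2.\qedhere
\]
\end{proof}

\section{Adding an isolated vertex}\label{sec:isol}

\begin{Lemma}\label{lem:T}
Let $s\ge2$, and let $H$ consist of $\T(s,a,t)$ and isolated vertices. Suppose that $H$ has order $N$ and size $e\le f_N(s-1)$. If $H$ is optimal, then $H=R_{N,e}$.
\end{Lemma}

\begin{proof}
If $a\le1$ or $(a,t)=(2,0)$, then $H=R_{N,e}$. In every other case we find an exchange with positive gain. Let $u_1,\dots,u_a$ be the columns.

\emph{Case 1: $a\ge2$ and $t\ge a-1$.}
Join $u_1$ to the other columns, and delete $a-1$ edges at $o$. The result is $\T(s+1,a-1,t-a+1)$, and the gain is
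\[
(a-1)\bigl[YY'+YX_2'-X_1y'-yX_2'\bigr]\ge(a-1)\bigl[Y(Y'-y')-(X_1-Y)y'\bigr].
\]
By~\eqref{eq:T}, $Y'-y'=(c+a)X_2'/\lambda$ and $X_1-Y\le aY/\beta$. As $X_2'\ge y'$, the gain is positive.

\emph{Case 2: $a\ge3$, $t\le a-2$, and either $a\le s+1$ or $(a,t)=(s+2,0)$.}
Put $i=a-2-t$, so that $0\le i\le c$. Join $u_1$ to $u_2,\dots,u_{a-1}$. Delete the $t$ edges at $o$, and delete $i$ edges from $u_a$ to rows not adjacent to $o$. The result is $\T(s+1,a-2,s-i)$, with $u_a$ in the role of $o$. The gain is
\begin{multline*}
(a-2)Y(Y'+X_2')-t(X_1+yX_1')-i(X_2y'+YX_2')\\
=t(YX_2'-yX_1')-t(X_1-X_2)+X_2\bigl[t(Y'-1)+i(Y'-y')\bigr]-(a-2)(X_2-Y)Y'.
\end{multline*}
Put $\kappa=X_2X_2'/\lambda$. By~\eqref{eq:T},
\begin{gather*}
YX_2'-yX_1'=c\kappa-yy'/\beta\ge(c-1)\kappa,\qquad X_1-X_2\le\kappa,\\
X_2(Y'-1)\ge(s+1)\kappa,\qquad X_2(Y'-y')=(i+1)\kappa,\qquad(X_2-Y)Y'<(a-1)\kappa.
\end{gather*}
So the gain is greater than
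\[
\kappa\bigl[t(c+s-1)+i(i+1)-(a-2)(a-1)\bigr]=2\kappa t(s+1-a)\ge0.
\]

\emph{Case 3: $\nu:=a+t/s>s+2$.}
Here $a\ge s+2$ and $e=\binom s2+s\nu$. Put $K=\sqrt{2e}+\frac14$, $M=s+\nu$ and $D=M-K$, and define $K^*$ as in Lemma~\ref{lem:slack}. We claim that
\begin{equation}\label{eq:three}
D>0,\qquad K^*>1,\qquad K^*(K^*-1)>e-3.
\end{equation}
The condition $(\nu-\frac94)^2\ge\frac72s$ of Lemma~\ref{lem:slack} holds for all $s\ge4$, for $s=3$ and $\nu\ge\frac{17}3$, and for $s=2$ and $\nu\ge5$. The remaining pairs are $(s,e)=(2,10)$ and $(3,19)$. For these, $D>1.7$, and $K^*>3.3$ and $K^*>4.6$, respectively. This proves~\eqref{eq:three}.

Since $H$ is optimal, Lemma~\ref{lem:dense}(a) and~\eqref{eq:theta} give
\[
0\le tX_1\bigl(2e-K(a+s)\bigr)+cX_2\bigl(2e-t-K(a+s-1)\bigr)+aYsD+ty(D+c/s).
\]
The first bracket is smaller than the second, and $X_1\ge X_2$. So the first two terms do not decrease if $X_1$ and $X_2$ are both replaced by $\bar X$. Their sum is then $-\bar X(sDK^*+ct)$. Using $y/s\le\bar X$, we obtain
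\[
\Sigma\ge K^*\xi,\qquad\text{where }\ \Sigma=a+\frac{ty}{sY}\le\nu\ \text{ and }\ \xi=\frac{\bar X}Y=\frac{\lambda+\Sigma}\beta.
\]
By~\eqref{eq:chi}, this gives $\chi(\Sigma)\ge K^*-1$.

Now take a row not adjacent to $o$, and delete its $a$ edges to the columns. It becomes a column for the other $s-1$ rows. Use the $a$ edges to turn $o$, and then isolated vertices one at a time, into columns for these rows. The result is $\T(s-1,a',t')$, with
\[
a'-1=a+\Bigl\lfloor\frac{a+t}{s-1}\Bigr\rfloor.
\]
It fits on the $N$ vertices because $e\le f_N(s-1)$.

Put $\sigma=t'(s-1-t')\le(s-1)^2/4$. Each deleted edge has weight $(X_2+Y)Y'$. By~\eqref{eq:T}, the added edges have total weight at least
\[
a(X_2Y'+X_2')-\sigma X_2X_2'/\lambda.
\]
We have $1/Y=1-s\xi/\lambda$, $Y'/X_2'=\beta/(\lambda+a')$ and $X_2/Y\le\xi$. So the gain, divided by $aYX_2'/\lambda$, is at least
\begin{equation}\label{eq:sparse}
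\chi(a')-\Bigl(s+\frac\sigma a\Bigr)\xi\ge\chi(a')-\Bigl(s+\frac\sigma a\Bigr)\frac\Sigma{K^*}.
\end{equation}

If $s\ge4$, then $\chi(a')\ge\chi(\Sigma)\ge K^*-1$. Also $\Sigma\le\frac76a$, so
\[
(s+\sigma/a)\Sigma\le s\nu+\tfrac7{24}(s-1)^2\le e-3.
\]

If $s\le3$, then $a'-1\ge\frac43\nu\ge\Sigma\beta/\lambda$, because $\lambda\ge3$. Hence
\[
\chi(a')\ge\frac{\lambda\Sigma}{\lambda+\Sigma}\ge(K^*-1)\frac\Sigma{\Sigma-1}.
\]
Also $(s+\sigma/a)(\Sigma-1)\le s(\nu-1)+\sigma\le e-3$.

In both cases~\eqref{eq:sparse} is positive by~\eqref{eq:three}.
\end{proof}

\begin{Lemma}\label{lem:star}
Let $F$ consist of a star or a triangle with $t\ge1$ edges and of $g\ge2$ isolated vertices. For $s\ge1$, the graph $H=(K_s\vee F)\cup K_1$ is not optimal.
\end{Lemma}

\begin{proof}
Suppose that $H$ is optimal. Let $e$ be its size, $a$ the order of $F$, and $\omega=W_F$. We use $Y$ and $\xi$ as in Lemma~\ref{lem:join}, and write $X=Y\xi$.

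\emph{Case 1: $g\le s+1$.}
Let $z$ be a centre of the star or a vertex of the triangle. Let $o$ be one of the $g$ isolated vertices of $F$. Join $z$ to the other $g-1$ of them, and delete $g-1$ edges at $o$.

In the new graph, $z$ and the $g-1$ former neighbours of $o$ have a common entry $X'$. Let $Y'$ be the entry at the new neighbours of $z$, and $y'$ the entry at $o$. By~\eqref{eq:dom}, $Y'-y'=gX'/\lambda$, $X-x_z=gY/\beta$, $x_z\ge Y$ and $X'\ge y'$. So the gain is
\[
(g-1)(x_zY'-Xy')=g(g-1)\Bigl(\frac{x_zX'}\lambda-\frac{Yy'}\beta\Bigr)>0.
\]

From now on $g\ge s+2$. Thus $a\ge s+t+3$ for a star, and $a\ge s+5$ for a triangle.

\emph{Case 2: $t\ge s$.}
Let $F_\pm$ have order $a\pm1$, and let its edges form the star $K_{1,t\mp s}$. Both graphs $K_s\vee F_\pm$ have size $e$ and order at most that of $H$. We claim that
\begin{equation}\label{eq:mid}
\omega<\tfrac12\bigl(w(t-s)+w(t+s)\bigr).
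\end{equation}
For a star, this is the strict convexity of $w$. For a triangle, $K_1\vee F$ is optimal by Lemma~\ref{lem:hered}, so $\lambda>7$ by Lemma~\ref{lem:pendant}(b). The inequality $6/(\lambda-2)<\frac12(w(2)+w(4))$ is equivalent to $\lambda^2-4\lambda-8>0$, so it holds. Convexity of $w$ then gives~\eqref{eq:mid}.

The right side of~\eqref{eq:transfer} is convex in $(a,W_F)$ and strictly increasing in $W_F$. By~\eqref{eq:mid}, one of the graphs $K_s\vee F_\pm$ is better than $H$.

\emph{Case 3: $t\le s-1$.}
For both kinds of $F$ we have $a\ge s+(t+7)/2$. Put $K=\sqrt{2e}+\frac14$, $\delta=K-s$, $D=a-\delta$ and $h=(t+1)/2$. Lemma~\ref{lem:slack} applies with $\nu=a$ and $\tau=t$, because $(s+\frac t2+\frac54)^2\ge\frac72s+2t$. Moreover,
\[
2e-\bigl(s+t+\tfrac94\bigr)^2\ge s\bigl(2s+\tfrac32-t\bigr)-t^2-\tfrac52t-\tfrac{81}{16}\ge2t-\tfrac{25}{16}>0.
\]
Hence $\delta>t+\frac52$. By Lemma~\ref{lem:dense}, $\lambda>s+\delta-1>2t+\frac52$.

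The formulas for $w(t)$ and $W_{K_3}$ give $\omega\le2t/(\lambda-h)$. Therefore $\Theta_\delta(F)\le-(\delta-h-1)\omega$. From $2e=(s+\delta-\frac14)^2$ we get
\[
2sD=\bigl(\delta-\tfrac14\bigr)^2+\tfrac s2-2t\le(\delta+s-1)\bigl(\delta-\tfrac12\bigr)\le2\lambda(\delta-h-1).
\]
Lemma~\ref{lem:dense}(a) and~\eqref{eq:thetajoin} now give
\[
0\le sD(a+\omega-K^*\xi)+\lambda\Theta_\delta(F)\le sD(a-K^*\xi).
\]
Put $\xi_0=(\lambda+a)/\beta$. Then $\xi_0\le\xi\le a/K^*$, so $\chi(a)\ge K^*-1$ by~\eqref{eq:chi}. Consequently,
\begin{equation}\label{eq:xi}
\frac{\beta\xi\xi_0}\lambda=\xi\,\frac{\lambda+a}\lambda\le\frac{a(a-1)}{K^*(K^*-1)}<\frac{a(a-1)}{e-6/5}.
\end{equation}

Delete the $t$ edges of $F$, and join the isolated vertex of $H$ to $t$ vertices of $K_s$. The result is $\T(s,a,t)$. By~\eqref{eq:vec}, the deleted edges have total weight $\lambda\omega YY'$. Each added edge has weight $Xy'+X_1'$.

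We have $y'/Y'=1-(s-t)\xi_0/\lambda$, $X_1'/Y'\ge\xi_0$ and $1/Y=1-s\xi/\lambda$. So the gain, multiplied by $\beta/(tYY')$, is at least
\begin{equation}\label{eq:last}
2\lambda+2a-(2s-t)\frac{\beta\xi\xi_0}\lambda-\omega\Bigl(\frac\Lambda t-1\Bigr).
\end{equation}
For the last term,
\[
\omega\Bigl(\frac\Lambda t-1\Bigr)\le2\lambda+t+3+\frac{t^2+3}{2(\lambda-h)}\le2\lambda+t+3+\frac{t^2+3}{3t+4}\le2\lambda+\frac43t+\frac{13}4.
\]
Put $u=2a-\frac43t-\frac{13}4$, and note that $u\ge a$. By~\eqref{eq:xi}, the expression~\eqref{eq:last} is positive if $u(e-\frac65)\ge(2s-t)a(a-1)$. Since $e=sa+\binom s2+t$, we have
\begin{align*}
\frac ua\Bigl(e-\frac65\Bigr)-(2s-t)(a-1)
&\ge su+\binom s2+t-\frac65-(2s-t)(a-1)\\
&\ge\frac{s^2}2-\Bigl(\frac74+\frac t3\Bigr)s+\frac{t^2}2+\frac72t-\frac65\\
&\ge\frac49t^2+\frac{35}{12}t-\frac{437}{160}>0.
\end{align*}
The second step uses $a-1\ge s+(t+5)/2$, and the third minimizes over real $s$. Thus the gain is positive, a contradiction.
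\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:walk}}

\begin{proof}[Proof of Theorem~\ref{thm:walk}]
We show by induction on $N$ that every optimal graph $H$ of order $N$ and size $e$ is on the list. This is clear for $e=0$, so let $e\ge1$. By Lemma~\ref{lem:hered}, $H$ is $K_1\vee F$ or $F\cup K_1$, where $F$ is optimal. By induction, $F$ is on the list for its own order $d=N-1$ and size $e'$.

\emph{First suppose that $H=K_1\vee F$.}
If $F=S_{d,e'}$, then $H=S_{N,e}$. Otherwise $F$ is $R_{d,e'}$ or $T_{d,e'}$, and it is not of the form $K_s\vee(d-s)K_1$. So we can write $F=\T(s,a,t)\cup bK_1$, with $o$ present and $b\ge0$.

If $b=0$, then $H=\T(s+1,a,t+1)$, which is $R_{N,e}$ or $T_{N,e}$, respectively. If $b\ge1$, Lemmas~\ref{lem:coneT} and~\ref{lem:coneR} leave only the cases in which the edges of $F$ form a star or a triangle. A star with three edges is not optimal, by~\eqref{eq:triangle}. In all the other cases $F=S_{d,e'}$, which has already been treated.

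\emph{Now suppose that $H=F\cup K_1$.}
If $F=R_{d,e}$, then $H=R_{N,e}$.

Let $F=T_{d,e}$, with $s$ rows. If $e>f_N(s-1)$, then $H=T_{N,e}$. Otherwise $s\ge2$, and Lemma~\ref{lem:T} gives $H=R_{N,e}$.

Finally, let $F=S_{d,e}=K_s\vee F_0$, and suppose that $F\ne T_{d,e}$. If $s=0$, then $H=S_{N,e}$. If $s\ge1$, then $F_0$ has an edge and at least two isolated vertices, since otherwise $F=T_{d,e}$. This contradicts Lemma~\ref{lem:star}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A graph with at least $r$ universal vertices has the form $K_r\vee H$, so it suffices to prove the last assertion. We may assume that $e\ge1$.

The restrictions of a Perron vector of $J\vee H$ to $J$ and to $H$ are multiples of $x^J$ and $x^H$. It follows, as in the classical join formula~\cite{CDS}, that $\rho(J\vee H)$ is the root $\lambda>\max\{\rho(J),\rho(H)\}$ of
\begin{equation}\label{eq:joineq}
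\bigl(|V(J)|+W_J(\lambda)\bigr)\bigl(N+W_H(\lambda)\bigr)=\lambda^2.
\end{equation}
This root is unique, because the left side is nonincreasing in $\lambda$.

Let $H$ maximize $\rho(J\vee H)$, and let $\lambda$ be the maximum. Then $\lambda\ge\rho(J\vee R_{N,e})>\rho(\R_e)$. A graph $H'$ of the same order and size with $W_{H'}(\lambda)>W_H(\lambda)$ would give a larger root of~\eqref{eq:joineq}. So $H$ is optimal at $\lambda$, and Theorem~\ref{thm:walk} applies.
\end{proof}

We next recover the main result of~\cite{St}. The choice between its two graphs is made in~\cite[Propositions~4.1--4.2]{Dam}.

\begin{Cor}[Stevanovi\'c]\label{cor:one}
Let $G$ have maximum spectral radius among connected graphs of order $n\ge2$ and size $n-1+e$. Then $G=K_1\vee R_{n-1,e}$, or else $e\ge4$, $n\ge e+2$ and $G=K_1\vee(K_{1,e}\cup(n-e-2)K_1)$.
\end{Cor}

\begin{proof}
By~\cite{BS}, $G=K_1\vee H$. By the preceding proof, $H$ is optimal at $\lambda=\rho(G)$. Put $N=n-1$. If $N\ge e+1$, or if $e\le3$, the list in Theorem~\ref{thm:walk} contains only $\R_e$ and $K_{1,e}$, up to isolated vertices. These coincide for $e\le2$, and~\eqref{eq:triangle} settles $e=3$.

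Let $e\ge4$ and $N\le e$, and suppose that $H\ne R_{N,e}$. Theorem~\ref{thm:walk} for order $e+1$ gives $w(e)>W_H\ge W_{\R_e}$. By Lemma~\ref{lem:starR}(b), $\lambda>q+1$, where $q=\sqrt{2e}$. Hence $\lambda^2>q(\lambda+1)$.

On the other hand, \eqref{eq:joineq} gives $w(e)>W_H=\lambda^2-N\ge\lambda^2-e$. This is equivalent to $\lambda^4<q^2(\lambda^2+\lambda+\frac12)$, a contradiction.
\end{proof}

\begin{Prop}[All three graphs are needed]\label{prop:sharp}
Fix $r\ge2$ and $\gamma>1$, and let $e=\lfloor\gamma N\rfloor$. For all sufficiently large $N$, the unique extremal graph in Theorem~\ref{thm:main} is
\[
K_r\vee S_{N,e}\ \text{ if }\gamma<\frac{2r+2}{r+2},\qquad
K_r\vee T_{N,e}\ \text{ if }\frac{2r+2}{r+2}<\gamma<2,\qquad
K_r\vee R_{N,e}\ \text{ if }\gamma>r.
\]
\end{Prop}

\begin{proof}
Deleting $o(N)$ edges changes the spectral radius by $o(\sqrt N)$. Deleting the $O(\sqrt N)$ edges between $K_r$ and $\R_e$ therefore shows that
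\[
\rho(K_r\vee R_{N,e})^2/N\to\max\{r,2\gamma\}.
\]
The other two graphs become bipartite after $O(1)$ edges are deleted. For them, $\rho^2\le(r+\gamma+o(1))N$. This settles the case $\gamma>r$.

Let $1<\gamma<2$. After $O(1)$ deletions, one side of each of these two graphs consists of two classes of twins. The classes have $i$ and $j$ vertices, with nested neighbourhoods of sizes asymptotic to $N$ and $\delta N$. So $\rho^2/N$ tends to the larger root of
\[
x^2-(i+j\delta)x+ij\delta(1-\delta).
\]
Here $(i,j,\delta)=(r+1,1,\gamma-1)$ for $S_{N,e}$, and $(i,j,\delta)=(r,2,\gamma/2)$ for $T_{N,e}$. In both cases $i+j\delta=r+\gamma$. The constant terms are $(r+1)(\gamma-1)(2-\gamma)$ and $r\gamma(2-\gamma)/2$, respectively. So $T_{N,e}$ gives the larger root if $\gamma>(2r+2)/(r+2)$, and $S_{N,e}$ does if the inequality is reversed.

Finally, the polynomial for $T_{N,e}$ equals $-r\gamma^2/2<0$ at $x=r$, and $\gamma(2\gamma-r-r\gamma/2)<0$ at $x=2\gamma$. Its larger root therefore exceeds the limit for $R_{N,e}$. Theorem~\ref{thm:main} completes the proof.
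\end{proof}

\end{document}
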